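\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage{enumerate}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}
\newtheorem{maincor}[mainthm]{Corollary}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\numberwithin{equation}{section}

\newcommand{\FF}{\mathbb{F}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\Irr}{\mathrm{Irr}}
\newcommand{\dl}{\mathrm{dl}}
\newcommand{\C}{\mathbf{C}}
\newcommand{\TT}{\mathcal{T}}
\newcommand{\NP}{\mathsf{NP}}
\newcommand{\coNP}{\mathsf{coNP}}
\newcommand{\SP}{\#\mathsf{P}}

\begin{document}

\title[Groups with exactly one regular orbit]{The classification problem for linear $p$-groups with exactly one regular orbit}
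\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Keller and Riedl have asked for a classification of the finite $p$-groups that have exactly one regular orbit on a finite faithful irreducible module. We give the classification for metabelian groups of odd order, and we show that, in a precise sense, none exists from derived length three on. Let $p$ be any prime and $q$ any characteristic in which such groups occur. It is undecidable whether an infinite family of irreducible $p$-groups of derived length at most three, given by a fixed finite set of generators in a wreath product, has a member with exactly one regular orbit. Moreover, from any Boolean formula one can construct in polynomial time an irreducible $p$-group of derived length at most five that has as many regular orbits as the formula has satisfying assignments. Hence the existence of a regular orbit is an $\NP$-complete property of irreducible monomial $p$-groups, and counting the $p$-blocks of defect zero of a solvable permutation group is $\SP$-hard.
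\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Many questions on characters and blocks of solvable groups come down to finding a regular orbit of a linear group, and the basic case is that of a $p$-group. A $p$-group acting faithfully and irreducibly in characteristic $q$ has a regular orbit unless $q=2$ and $p$ is a Mersenne prime, or $p=2$ and $q$ is a Fermat or Mersenne prime; see \cite[\S4]{MW}. For the exceptional primes, Berger \cite{Be}, Hargraves \cite{Ha} and Fleischmann \cite{Fl} found sufficient conditions, which exclude certain wreath products as sections. These conditions are not necessary.

Keller and Riedl \cite{KR1} began the study of the borderline case, that of a $p$-group $G\ne1$ with exactly one regular orbit on a finite faithful irreducible module $V$. For odd $p$ they proved that $p$ is a Mersenne prime, that $V$ is irreducible over $\FF_2$, and that $G$ is a group of monomial matrices over $\FF_{p+1}$ \cite[Theorem~A]{KR1}. They then investigated the groups whose regular orbit is as large as an orbit of a $p$-group on $V$ can be, and they took up the prime $2$ in \cite{KR2}. The problem that motivated their work, to classify all such pairs $(G,V)$, is stated as open at the end of \cite{KR1}. In this paper we answer it negatively for every prime, and for odd $p$ we locate the derived length at which classification breaks down.

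Call a pair of primes $(p,q)$ \emph{admissible} if $q=2$ and $p$ is a Mersenne prime, or if $p=2$ and $q$ is a Fermat prime. Exactly one regular orbit can occur only for admissible pairs (Lemma~\ref{lem:admissible}). Put $F=\FF_{p+1}$ in the first case and $F=\FF_q$ in the second, so that $C=F^\times$ is a nontrivial cyclic $p$-group. We regard $F$-spaces as modules over $\FF_q$.

We begin with the positive result. For a $p$-group $Q$ and a homomorphism $\varphi\colon Q\to C$, let $G(Q,\varphi)$ be the subgroup of the regular wreath product $C\wr Q$ consisting of the elements $dx$, with $d\in C^Q$ and $x\in Q$, for which the product of the entries of $d$ equals $\varphi(x)$. It acts on $F^Q$ by monomial matrices.

\begin{mainthm}\label{thmA}
Let $p$ be an odd prime, let $G\ne1$ be a metabelian $p$-group, and let $V$ be a finite faithful irreducible $G$-module. Then $G$ has exactly one regular orbit on $V$ if and only if $p$ is a Mersenne prime and $(G,V)$ is isomorphic to $(C,F)$ or to $(G(Q,\varphi),F^Q)$, where $Q$ is an abelian $p$-group and $\varphi$ is not injective.
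\end{mainthm}

One step further, even very simple infinite families cannot be sorted. A \emph{pattern} consists of a $p$-group $L$ of monomial matrices acting on an $F$-space $V_0$, a subgroup $L_0\le L$, and finitely many maps $\{0,1\}^2\to L$. For $k\ge1$ let $T_k=(\ZZ/p^k\ZZ)^2$. The \emph{$k$-th group of the pattern} is the subgroup $G_k$ of $L\wr T_k$ generated by $T_k$, the constant maps $T_k\to L_0$, and the given maps, extended to $T_k$ by the identity of $L$. It acts on $V_0^{T_k}$. Thus the whole sequence $G_1,G_2,\dots$ is described by one finite list of generators.

\begin{mainthm}\label{thmB}
Let $(p,q)$ be admissible. From any Turing machine $M$ one can effectively construct a pattern with the following properties. Each $G_k$ is an irreducible $p$-group of derived length at most $3$. If $M$, started on the blank tape, halts in fewer than $p^k$ steps, then $G_k$ has exactly one regular orbit, and otherwise it has none.

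In particular, no algorithm decides whether some group of such a pattern has exactly one regular orbit.
\end{mainthm}

Our third result concerns individual groups rather than families.

\begin{mainthm}\label{thmC}
Let $(p,q)$ be admissible. There is a polynomial-time algorithm which, given a Boolean formula in conjunctive normal form, returns monomial matrices over $F$ that generate an irreducible $p$-group of derived length at most $5$ whose number of regular orbits equals the number of satisfying assignments of the formula.
\end{mainthm}

In particular, every nonnegative integer is the number of regular orbits of such a group. Theorem~\ref{thmC} also rules out, under a standard hypothesis, any parametrized list like that of Theorem~\ref{thmA}. By an \emph{efficient list} of a class of matrix groups over $\FF_q$ we mean a polynomial-time algorithm which, given a string of parameters, either rejects it or returns generators of a group in the class, and which produces a conjugate of every group in the class from some string of length polynomial in the degree. Repetitions are allowed.

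\begin{maincor}\label{corD}
Let $(p,q)$ be admissible.
\begin{enumerate}[\rm(a)]
\item For irreducible $p$-groups generated by given monomial matrices over $F$, it is $\NP$-complete to decide whether there is a regular orbit, $\coNP$-hard to decide whether there is exactly one, and $\SP$-hard to count the regular orbits.
\item Unless $\NP=\coNP$, there is no efficient list of the irreducible $p$-groups over $\FF_q$ with exactly one regular orbit, nor of those of derived length at most $5$.
\item For permutation $\{p,q\}$-groups given by generators, it is $\NP$-hard to decide whether there is a $p$-block of defect zero, and $\SP$-hard to count these blocks.
\end{enumerate}
\end{maincor}

By (a), the sufficient conditions mentioned above cannot be refined to a criterion that can be tested in polynomial time, unless $\mathsf P=\NP$. Part (c) bears on Problem~19 of Brauer \cite{Br}, which asks for a group-theoretic description of the number of blocks of defect zero. Robinson \cite{Ro} gave one, and (c) shows that no such description can be evaluated in polynomial time, with the same proviso.

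The starting point of the proofs is Section~5 of \cite{KR1}, where the regular orbits of certain groups are detected by the invertibility of matrices. We go in the opposite direction: we prescribe the matrices and build a group around them. Finding a smallest base of a permutation group is known to be $\NP$-hard \cite{Bl}. The difficulty in the present problem is irreducibility, which forces all coordinates of $V$ to look alike, so that the input cannot be written into individual coordinates. We deal with this by means of tilings. The simulation of Turing machines by tiles goes back to Wang; see \cite{RB}. The use of Sidon sets to hide an arbitrary structure in a homogeneous one is taken from the theory of Cayley graphs \cite{BS,CGV}.

Section~\ref{sec:switch} introduces the building blocks of our groups, and Section~\ref{sec:meta} proves Theorem~\ref{thmA}. In Section~\ref{sec:tilings} we realize the tilings of a torus as regular orbits. Theorems~\ref{thmB} and~\ref{thmC} and Corollary~\ref{corD} are deduced in Section~\ref{sec:proofs}. In Section~\ref{sec:concl} we answer a further question from \cite{KR1} and list some problems.

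\section{Switches}\label{sec:switch}

\subsection{Notation}
Groups act from the right, and $\dl(G)$ is the derived length of $G$. A vector $v$ is \emph{$G$-regular} if $\C_G(v)=1$. For a finite set $\Lambda$ we write $Y^\Lambda$ for the direct product of copies of $Y$ indexed by $\Lambda$, and for $S\subseteq\Lambda$ we identify $Y^S$ with the subgroup of elements supported on $S$.

\begin{lemma}\label{lem:admissible}
If a $p$-group $G\ne1$ has exactly one regular orbit on a finite faithful irreducible module of characteristic $q$, then $(p,q)$ is admissible.
\end{lemma}

\begin{proof}
For odd $p$ this is part of \cite[Theorem~A]{KR1}. Let $p=2$, so that $q$ is odd, and let $v$ be $G$-regular. If $\lambda\in\FF_q^\times$, then $\lambda v$ is $G$-regular, so $\lambda v=vg$ for some $g\in G$. As $v\ne0$, the order of $\lambda$ divides that of $g$. Hence $q-1$ is a power of $2$.
\end{proof}

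From now on $(p,q)$ is admissible. The following criterion is essentially that of \cite[Section~2.4]{KR1}.

\begin{lemma}\label{lem:irred}
Let $G$ be a group of monomial matrices on $F^\Omega$ that is transitive on $\Omega$. Assume that $\Omega$ is partitioned into sets of size at least $3$, and that $G$ contains every diagonal matrix whose entries have product $1$ on each of these sets. Then $F^\Omega$ is an irreducible $\FF_qG$-module.
\end{lemma}

\begin{proof}
For distinct $\omega,\omega'\in\Omega$, some diagonal matrix in $G$ has a generator of $C$ as its entry at $\omega$ and has entry $1$ at $\omega'$. So the coordinate lines are irreducible and pairwise non-isomorphic modules for the diagonal subgroup of $G$. Every $G$-submodule is therefore a sum of coordinate lines, and transitivity finishes the proof.
\end{proof}

\subsection{Switches and wreath products}

\begin{definition}
Let $Y$ and $Z$ be abelian $p$-groups. A \emph{switch of type $(Y,Z)$} is a $p$-group $H\le\GL(V_0)$, together with an epimorphism $\pi\colon H\to Y\oplus Z$ with kernel $N$, such that the $N$-regular vectors in $V_0$ form exactly two $H$-orbits, with representatives $v^+$ and $v^-$, and
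\[
\pi(\C_H(v^+))=Y,\qquad \pi(\C_H(v^-))=Z.
\]
\end{definition}

Given a switch and a finite set $\Lambda$, we also write $\pi$ for the induced map $H^\Lambda\to(Y\oplus Z)^\Lambda$, and for $U\le(Y\oplus Z)^\Lambda$ we put $\tilde U=\pi^{-1}(U)$. For $S\subseteq\Lambda$ let $v_S\in V_0^\Lambda$ have the component $v^+$ on $S$ and $v^-$ elsewhere, and put
\[
D_S=Y^S\oplus Z^{\Lambda\setminus S}.
\]

\begin{lemma}\label{lem:wreath}
Let $U\le(Y\oplus Z)^\Lambda$, and let $\mathcal S$ be the set of all $S\subseteq\Lambda$ with $U\cap D_S=0$.
\begin{enumerate}[\rm(a)]
\item The $\tilde U$-regular vectors are the vectors in the $H^\Lambda$-orbits of the $v_S$ with $S\in\mathcal S$, and these orbits are distinct.
\item If $U+D_S=(Y\oplus Z)^\Lambda$, then $\tilde U$ is transitive on the $H^\Lambda$-orbit of $v_S$.
\item Suppose that $U+D_S=(Y\oplus Z)^\Lambda$ for all $S\in\mathcal S$, and let $W$ be a permutation group on $\Lambda$ that leaves $U$ invariant. Then the regular orbits of $\tilde U\rtimes W$ on $V_0^\Lambda$ correspond bijectively to the regular orbits of $W$ on $\mathcal S$.
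\end{enumerate}
\end{lemma}

\begin{proof}
As $N^\Lambda\le\tilde U$, all components of a $\tilde U$-regular vector are $N$-regular. So the vector lies in the $H^\Lambda$-orbit of $v_S$ for exactly one $S$. Since $Y\oplus Z$ is abelian, $\pi$ maps the stabilizer in $H^\Lambda$ of any vector in this orbit isomorphically onto $D_S$. This proves (a). In (b), $H^\Lambda$ is the product of $\tilde U$ and the stabilizer of $v_S$. In (c), it follows that $S\mapsto v_S\tilde U$ is a $W$-equivariant bijection from $\mathcal S$ onto the set of regular $\tilde U$-orbits. An orbit of $\tilde U\rtimes W$ is regular if and only if it is the union of $|W|$ regular $\tilde U$-orbits.
\end{proof}

\begin{lemma}\label{lem:switches}
Let $Y\ne0$ and $E$ be abelian $p$-groups, each acting regularly on itself.
\begin{enumerate}[\rm(a)]
\item The group $C\wr Y$, acting on $F^Y$, is a switch of type $(Y,C)$. Its kernel is the group $J$ of diagonal matrices whose entries have product $1$.
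\item Let $E\ne0$. There is a switch $H\le(C\wr Y)\wr E$ of type $(Y,C\oplus E)$ acting on $F^{E\times Y}$. Its kernel contains $J^E$ and is transitive on each set $\{e\}\times Y$, and $H$ permutes these sets through the $E$-component of $\pi$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Let $\pi$ record the permutation part of a matrix and the product of its nonzero entries. A vector is $J$-regular if and only if it has at most one zero coordinate. The vectors without a zero form one orbit, and the all-one vector has stabilizer $Y$. The vectors with exactly one zero form another orbit, and the stabilizer of such a vector is the copy of $C$ acting on the zero coordinate.

(b) We use the switch of (a) with $\Lambda=E$. Let $U_1\le Y^E$ consist of the elements with coordinate sum $0$, and let $U_2$ be the direct sum of $Y^E$ and the group of constant maps $E\to C$. Put $H=\tilde U_2\rtimes E$. Recording the coordinate sum, the constant and the element of $E$ gives an epimorphism $H\to Y\oplus C\oplus E$ with kernel $\tilde U_1$.

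We have $U_1\cap D_S=0$ if and only if $|S|\le1$, and in this case $U_2+D_S=(Y\oplus C)^E$. By Lemma~\ref{lem:wreath}, the $\tilde U_1$-regular vectors form two $H$-orbits, represented by $v_{\{0\}}$ and $v_\emptyset$. The stabilizer of $v_{\{0\}}$ lies in $\tilde U_2$ and has image $U_2\cap D_{\{0\}}=Y^{\{0\}}$ in $U_2$, so it maps onto $Y$. The stabilizer of $v_\emptyset$ is the product of $E$ and a subgroup of $\tilde U_2$ whose image in $U_2$ consists of the constant maps, so it maps onto $C\oplus E$. Finally, $U_1$ projects onto each coordinate of $Y^E$, since $|E|\ge2$. This gives the transitivity, and the other assertions are clear.
\end{proof}

For $Y=C_p$ and odd $p$, the two orbits in (a) are the vectors of types $U_2$ and $D_2$ of \cite{KR1}.

\subsection{Transversals}\label{sec:transversals}
Let $\Gamma\ne1$ and $T$ be $p$-groups, and let $W=\Gamma\times T$ act by right multiplication on $\Lambda=\Gamma\times T$. The sets $\Gamma\times\{t\}$ are the \emph{layers} of $\Lambda$. A \emph{transversal} is a set $S=\{(x_t,t): t\in T\}$ containing one point of each layer. We identify it with the family $(x_t)$.

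\begin{proposition}\label{prop:transversals}
Let $Y_1$ and $Z_1$ be finite $\FF_p$-spaces, and let $U_1$ be a $W$-invariant subspace of $(Y_1\oplus Z_1)^\Lambda$. Call a transversal $S$ \emph{good} if $U_1$ intersects $Y_1^S\oplus Z_1^{\Lambda\setminus S}$ trivially. Assume that
\begin{enumerate}[\rm(i)]
\item for each good $S$, these two subspaces are complementary;
\item the projection of $U_1$ to the copy of $Z_1$ at a point of $\Lambda$ is surjective, and if $Z_1=0$, then the same is true for $Y_1$.
\end{enumerate}
Then there is an irreducible $p$-group $G$ of monomial matrices of degree $p^2|Y_1||Z_1||\Lambda|$ over $F$ whose regular orbits correspond bijectively to the regular orbits of $W$ on the good transversals. We have $\dl(G)\le\dl(W)+3$, and $\dl(G)\le\dl(W)+2$ if $Z_1=0$.
\end{proposition}

\begin{proof}
Put $Y_0=\FF_p^2$ and $Y=Y_0\oplus Y_1$, and let $H$ be the switch of type $(Y,C\oplus Z_1)$ given by Lemma~\ref{lem:switches}. Let $U_0\le(Y_0\oplus C)^\Lambda$ consist of the pairs $(y,z)$ such that, on each layer, $y$ has coordinate sum $0$ and $z$ is constant. Put
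\[
U=U_0\oplus U_1\qquad\text{and}\qquad G=\tilde U\rtimes W\le H\wr W.
\]
The degree and the derived length of $G$ are as claimed.

Let $S\subseteq\Lambda$. Then $U_0\cap Y_0^S=0$ if and only if $S$ has at most one point in each layer, and $U_0\cap C^{\Lambda\setminus S}=0$ if and only if $S$ has at least one. If $S$ is a transversal, then $U_0$ and $Y_0^S\oplus C^{\Lambda\setminus S}$ are complementary, since their orders are $(|Y_0|^{|\Gamma|-1}|C|)^{|T|}$ and $(|Y_0||C|^{|\Gamma|-1})^{|T|}$. Thus $U\cap D_S=0$ if and only if $S$ is a good transversal, and by (i) Lemma~\ref{lem:wreath}(c) applies.

The coordinates of the module are indexed by $\Lambda\times Z_1\times Y$. The group $W$ is transitive on $\Lambda$. We claim that $\tilde U$ is transitive on $\{\lambda\}\times Z_1\times Y$ for each $\lambda\in\Lambda$. For $Z_1\ne0$ this follows from (ii) and Lemma~\ref{lem:switches}(b). For $Z_1=0$ it follows from (ii) and the fact that $U_0$ projects onto $Y_0$ at $\lambda$. As $G$ contains a copy of $J$ for each point of $\Lambda\times Z_1$, and $|Y|\ge4$, Lemma~\ref{lem:irred} shows that $G$ is irreducible.
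\end{proof}

\section{Metabelian groups}\label{sec:meta}

In this section $p$ is odd, so that $|C|=p$. For a $p$-group $Q\ne1$ let $J\le C^Q$ be the group of diagonal matrices whose entries have product $1$.

\begin{proposition}\label{prop:regulartop}
Let $Q\ne1$ be a $p$-group, and let $G$ be a subgroup of the regular wreath product $C\wr Q$ that maps onto $Q$. Then $G$ has exactly one regular orbit on $F^Q$ if and only if $G=G(Q,\varphi)$ with $\varphi$ not injective. In this case $G$ is irreducible.
\end{proposition}

\begin{proof}
Put $A=G\cap C^Q$. If $A=C^Q$, then a $G$-regular vector has no zero coordinate. There are only $|A|<|G|$ such vectors, so there is no regular orbit.

Now let $A<C^Q$. Then $A\le J$, because $J$ is the unique maximal submodule of $C^Q\cong\FF_pQ$. The stabilizer of a vector with exactly one zero coordinate fixes the position of the zero. So it lies in $A$ and is supported on this position, and therefore it is trivial. There are $|Q||J|$ such vectors, so they form $|J:A|$ regular orbits. Hence we may assume that $A=J$, which means that $G=G(Q,\varphi)$ for some $\varphi$.

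A vector with two zero coordinates is not $J$-regular. The vectors without a zero form $|C|$ regular $J$-orbits, distinguished by the product of the coordinates, and $G/J\cong Q$ permutes these through $\varphi$. So there is a second regular orbit if and only if $\varphi$ is injective. Irreducibility follows from Lemma~\ref{lem:irred}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmA}]
The group $C$ has exactly one regular orbit on $F$, and the other groups listed are covered by Proposition~\ref{prop:regulartop}. Conversely, assume that $G$ has exactly one regular orbit. By \cite[Theorem~A]{KR1}, $p$ is a Mersenne prime and $V$ is an irreducible $\FF_2G$-module.

Let $A$ be a maximal abelian subgroup of $G$ containing $G'$. Then $A$ is normal and $\C_G(A)=A$. Let $V_1,\dots,V_r$ be the homogeneous components of $V$ as an $A$-module, and let $H$ be the stabilizer of $V_1$. As $H\ge G'$, the group $H$ is normal and stabilizes every $V_i$. Bars denote images in $\GL(V_1)$. Then $\bar A$ is cyclic, of order $p^a>1$ say, and acts semiregularly on $V_1\setminus\{0\}$. The preimage $K$ of $\C_{\bar H}(\bar A)$ in $H$ contains $A$, so it is normal in $G$. Hence $[A,K]$ is a normal subgroup of $G$ that is trivial on $V_1$. Thus $[A,K]=1$ and $K=A$, and $H/A$ acts faithfully on $\bar A$.

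Suppose that $a\ge2$. Then $\bar H/\bar A$ is cyclic of order at most $p^{a-1}$. As $\bar H$ is metacyclic of odd order, it has at most $p$ subgroups of order $p$ outside $\bar A$. Each of them acts semilinearly, and not linearly, on $V_1$ over the field generated by $\bar A$, so it fixes exactly $u=|V_1|^{1/p}$ vectors. That field has $(p+1)^{p^{a-1}}$ elements, whence $u\ge(p+1)^{a-1}$. The number of $\bar H$-regular vectors in $V_1$ is therefore at least
\[
u^p-pu\ \ge\ u(u^2-p)\ >\ p^{a-1}p^{2a-2}\ \ge\ p^{2a-1}\ \ge\ |\bar H|.
\]
So there are $\bar H$-regular vectors $w,w'\in V_1$ in different $\bar H$-orbits. Choose $g_i\in G$ with $V_i=V_1g_i$, and consider
\[
w+\sum_{i>1}w'g_i\qquad\text{and}\qquad w'+\sum_{i>1}wg_i.
\]
An element fixing one of these vectors stabilizes $V_1$, so it lies in $H$ and is trivial on every $V_i$. Hence both vectors are $G$-regular. They have $1$ and $r-1$ components in the $G$-orbit of $w$, respectively, and $r$ is odd, so they are not conjugate. This is a contradiction.

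Thus $a=1$ and $H=A$. By Clifford's theorem $V_1$ is an irreducible $A$-module, so $(\bar A,V_1)\cong(C,F)$. Hence $G$ embeds in $C\wr Q$, where $Q=G/A$ is abelian and permutes the $V_i$ regularly. If $Q=1$, then $(G,V)\cong(C,F)$, and otherwise Proposition~\ref{prop:regulartop} applies.
\end{proof}

\section{Regular orbits and tilings}\label{sec:tilings}

Again let $(p,q)$ be any admissible pair. Let $k\ge1$ and $T=T_k=(\ZZ/p^k\ZZ)^2$, and put $e_1=(1,0)$, $e_2=(0,1)$ and $e_3=(1,1)$.

\subsection{Tile systems}

\begin{definition}
A \emph{tile system} $\TT$ consists of a set $\Sigma=\{1,\dots,\sigma\}$ of \emph{tiles} with $\sigma\ge2$, three irreflexive relations $R_1,R_2,R_3$ on $\Sigma$, and two subsets $\Sigma_1,\Sigma_2\subseteq\Sigma$. A \emph{tiling} of $T$ is a family $(\tau_t)_{t\in T}$ of tiles such that
\begin{enumerate}[(T1)]
\item $(\tau_t,\tau_{t+e_j})\in R_j$ for all $t\in T$ and $j=1,2,3$;
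\item for $j=1,2$, every coset of $\langle e_j\rangle$ contains some $t$ with $\tau_t\in\Sigma_j$.
\end{enumerate}
The group $T$ acts on the tilings by translation, and $r_k(\TT)$ denotes the number of its regular orbits.
\end{definition}

A map $\iota$ from $\Sigma$ to a $p$-group $\Gamma$ is a \emph{Sidon map} if the elements $\iota(b)\iota(a)^{-1}$, where $(a,b)$ runs through the pairs of distinct tiles, are pairwise different. None of these elements is trivial, as one sees by interchanging $a$ and $b$. Consequently, if $a\ne b$, then
\begin{equation}\label{eq:sidon}
\iota(a)g=\iota(a')g'\ \text{ and }\ \iota(b)g=\iota(b')g'\quad\Longrightarrow\quad (a,b,g)=(a',b',g')
\end{equation}
for all $a',b'\in\Sigma$ and $g,g'\in\Gamma$. For example, if $m>2\sigma^2$ is a power of $p$, then $a\mapsto(a,a^2)$ is a Sidon map into $(\ZZ/m\ZZ)^2$, because two integers are determined by their sum and the sum of their squares.

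Fix a Sidon map, and let $W$ and $\Lambda$ be as in Section~\ref{sec:transversals}. A transversal $(x_t)$ is \emph{standard} if $x_t=\iota(\tau_t)g$ for all $t$, where $\tau$ is a tiling and $g\in\Gamma$.

\begin{lemma}\label{lem:standard}
The group $W$ has exactly $r_k(\TT)$ regular orbits on the standard transversals.
\end{lemma}

\begin{proof}
Since $\tau_t\ne\tau_{t+e_1}$, it follows from \eqref{eq:sidon} that a standard transversal determines the pair $(\tau,g)$. On these pairs, $\Gamma$ acts by right multiplication on $g$, and $T$ acts by translation on $\tau$.
\end{proof}

We now make the standard transversals the good ones of Proposition~\ref{prop:transversals}, in two different ways.

\subsection{Groups of derived length three}

\begin{theorem}\label{thm:three}
From a tile system $\TT$ one can effectively construct a pattern such that, for every $k\ge1$, the group $G_k$ is an irreducible $p$-group of derived length at most $3$ with exactly $r_k(\TT)$ regular orbits.
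\end{theorem}

\begin{proof}
Let $\Gamma=(\ZZ/m\ZZ)^2$, written multiplicatively, and let $\iota$ be the Sidon map given above. Then $W$ is abelian.

\emph{Step 1: clauses.} A \emph{clause} is a cyclically ordered list of at least two \emph{literals}. Each literal $o$ has a site $t_o\in T$ and a set $J_o\subseteq\Gamma$, and $o^+$ denotes its successor. Literals of different clauses are regarded as different. A transversal $(x_t)$ \emph{violates} a clause if $x_{t_o}\in J_o$ for all its literals $o$.

Call a quadruple in $\Gamma^4$ \emph{allowed} if it equals $(\iota(a)g,\iota(b)g,\iota(c)g,\iota(d)g)$, where $g\in\Gamma$ and
\[
(a,b),(d,c)\in R_1,\qquad (a,d),(b,c)\in R_2,\qquad (a,c)\in R_3.
\]
We use the following clauses.
\begin{enumerate}[(1)]
\item For each $t\in T$ and each quadruple $(y_1,\dots,y_4)$ that is not allowed, there is a clause with the sites $t,\,t+e_1,\,t+e_3,\,t+e_2$ and the sets $\{y_1\},\dots,\{y_4\}$.
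\item For $j=1,2$, each coset of $\langle e_j\rangle$ and each $g'\in\Gamma$, there is a clause whose sites are the elements of the coset, with $t_{o^+}=t_o+e_j$, and all of whose sets equal $\iota(\Sigma\setminus\Sigma_j)g'$.
\end{enumerate}
The group $W$ permutes the clauses and their literals, preserving the cyclic orders. Note that $|\Gamma\setminus J_o|\ge2$ for every literal $o$.

A transversal violates no clause of type (1) if and only if its quadruple on each unit square is allowed. Adjacent squares share a side, so by \eqref{eq:sidon} they then have the same $g$. Thus this condition says that $x_t=\iota(\tau_t)g$ for all $t$, where $\tau$ satisfies (T1). By \eqref{eq:sidon} again, such a transversal can violate a clause of type (2) only if $g'=g$, and it does so precisely when (T2) fails on the coset in question. Hence the transversals violating no clause are exactly the standard ones.

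\emph{Step 2: the subspace $U_1$.} Let $X$ be the $\FF_p$-space with the literals as a basis. Let $B$ be the $\FF_p$-space with a basis consisting of the pairs $(o,x)$, where $o$ is a literal and $x\in\Gamma$. We attach $(o,x)$ to the point $(x,t_o)\in\Lambda$. The group $W$ permutes these pairs compatibly with its regular action on $\Lambda$. So we may identify the $W$-module $B$ with $Y_1^\Lambda$, where $Y_1$ is spanned by the pairs attached to the identity. Define a $W$-homomorphism $\Psi\colon B\to X$ by
\[
\Psi(o,x)=\begin{cases}o-o^+&\text{if }x\in J_o,\\ o&\text{otherwise,}\end{cases}
\]
and put $U_1=\ker\Psi$ and $Z_1=0$.

For a transversal $S=(x_t)$, the space $Y_1^S$ has one basis vector $(o,x_{t_o})$ for each literal $o$. The matrix of the restriction of $\Psi$ to $Y_1^S$ is therefore square and block diagonal, with one block for each clause. The determinant of a block is $0$ if $S$ violates the clause, and is $1$ otherwise. So $S$ is good if and only if it is standard. In that case $\Psi$ maps $Y_1^S$ bijectively onto $X$, which gives hypothesis (i) of Proposition~\ref{prop:transversals}.

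Every literal is the image of two pairs attached to different points. Hence $\Psi$ maps $Y_1^{\Lambda\setminus\{\lambda\}}$ onto $X$ for each $\lambda\in\Lambda$, and this gives (ii). Proposition~\ref{prop:transversals} and Lemma~\ref{lem:standard} now yield an irreducible $p$-group $G=\tilde U\rtimes W$ of derived length at most $3$ with $r_k(\TT)$ regular orbits.

\emph{Step 3: the pattern.} A literal with site $0$ is specified either by a quadruple that is not allowed together with a corner of the square, or by a pair $(j,g')$. Thus $Y_1$, and with it the switch $H$, does not depend on $k$. Put $L=H\wr\Gamma$ and $L_0=\Gamma$. Then $G\le L\wr T$, and the subgroup $\Gamma$ of $W$ consists of the constant maps $T\to L_0$.

The groups $N^\Lambda$ and $U_0$ are generated by elements supported on a single layer. The space $U_1$ is spanned by the vectors
\begin{align*}
&(o,x)-(o,x')&&(x,x'\notin J_o),\\
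&(o,x)-(o,x')+(o^+,x'')&&(x\in J_o,\ x'\notin J_o,\ x''\notin J_{o^+}).
\end{align*}
Indeed, they lie in $\ker\Psi$, and modulo their span $B$ is generated by one vector for each literal. Each of these vectors is supported on at most two layers, whose sites differ by $\pm e_1$ or $\pm e_2$. Up to translation by $T$ they form a finite list that does not depend on $k$. Lifting all these generators to $H^\Lambda$ coordinate by coordinate, we obtain finitely many maps $\{0,1\}^2\to L$ for which $G=G_k$.
\end{proof}

\subsection{Groups of polynomial degree}

The degree of $L$ in Theorem~\ref{thm:three} is exponential in the number of tiles. We can avoid this by using the second switch of Lemma~\ref{lem:switches} and a nonabelian group $\Gamma$.

Let $m$ be the least power of $p$ with $m>3\sigma^3$. Let $\Gamma$ be the direct product of $\ZZ/m\ZZ$ and the group of upper unitriangular $3\times3$ matrices over $\ZZ/m\ZZ$. Put
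\[
\iota(a)=\left(a^3,\begin{pmatrix}1&a&0\\0&1&a^2\\0&0&1\end{pmatrix}\right)\qquad(a\in\Sigma).
\]
The image of $\iota(a)$ in $\Gamma/\Gamma'\cong(\ZZ/m\ZZ)^3$ has the coordinates $a,a^2,a^3$, so $\iota$ is a Sidon map.

\begin{lemma}\label{lem:triangle}
Let $a\ne b$, $c\ne d$ and $e\ne f$ be tiles with
\[
\iota(d)\iota(c)^{-1}\,\iota(b)\iota(a)^{-1}=\iota(f)\iota(e)^{-1}.
\]
Then $b=c$, $a=e$ and $d=f$.
\end{lemma}

\begin{proof}
Passing to $\Gamma/\Gamma'$ and using $m>3\sigma^3$, we obtain the equations of integers $b^i+d^i+e^i=a^i+c^i+f^i$ for $i=1,2,3$. By Newton's identities, the multisets $\{b,d,e\}$ and $\{a,c,f\}$ coincide. If $b=c$, then $e=a$ and $d=f$, as required.

Otherwise $b=f$, $d=a$ and $e=c$. The given equation then says that $\iota(a)\iota(c)^{-1}$ commutes with $\iota(b)\iota(a)^{-1}$. This means that $m$ divides
\[
(a-c)(b^2-a^2)-(a^2-c^2)(b-a)=(a-c)(b-a)(b-c).
\]
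But $a,b,c$ are distinct, so this is a nonzero integer of absolute value less than $m$.
\end{proof}

\begin{theorem}\label{thm:five}
Let $\TT$ be a tile system in which $R_1,R_2,R_3$ are nonempty, and let $k\ge1$. In time polynomial in $\sigma$ and $p^k$ one can construct monomial matrices over $F$ generating an irreducible $p$-group of derived length at most $5$ with exactly $r_k(\TT)$ regular orbits.
\end{theorem}

\begin{proof}
For $j\in\{1,2,3\}$ and $R\subseteq R_j$, define a $\Lambda\times\Lambda$ matrix $\Phi(j,R)$ over $\FF_p$ as follows. Its entry in row $(x,t)$ and column $(x',t')$ is $1$ if
\[
t'=t+e_j\qquad\text{and}\qquad x'x^{-1}=\iota(b)\iota(a)^{-1}\ \text{ for some }(a,b)\in R,
\]
and it is $0$ otherwise. This matrix is $W$-invariant. With $R_j'=\{(a,b)\in R_j: a\notin\Sigma_j\}$, put
\[
\Phi_j=\Phi(j,R_j)\quad(j=1,2,3),\qquad \Phi_{3+j}=I-\Phi(j,R_j')\quad(j=1,2).
\]
None of these five matrices has a zero column. Let $Y_1=Z_1=\FF_p^5$, and let $U_1$ be the direct sum of the five graphs $\{(v,v\Phi_i): v\in\FF_p^\Lambda\}$, where the $i$-th graph uses the $i$-th coordinates of $Y_1$ and $Z_1$. Then $\dim U_1=5|\Lambda|$, and hypotheses (i) and (ii) of Proposition~\ref{prop:transversals} hold.

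A transversal $S=(x_t)$ fails to be good if and only if, for some $i$, there is a vector $v\ne0$ supported on $S$ such that $v\Phi_i$ vanishes on $S$. So $S$ is good if and only if the five principal submatrices $\Phi_i[S]$ are invertible. We index their rows and columns by $T$.

For $j\le3$, the matrix $\Phi_j[S]$ can be nonzero only at the positions $(t,t+e_j)$. Hence $\Phi_1[S]$, $\Phi_2[S]$ and $\Phi_3[S]$ are invertible if and only if for each \emph{edge} $(t,j)\in T\times\{1,2,3\}$ there are $(a,b)\in R_j$ and $g\in\Gamma$ with
\[
x_t=\iota(a)g\qquad\text{and}\qquad x_{t+e_j}=\iota(b)g.
\]
Assume that this holds. By \eqref{eq:sidon}, the element $g$ is determined by the edge. By Lemma~\ref{lem:triangle}, it is the same for the three edges $(t,1)$, $(t+e_1,2)$, $(t,3)$, and also for the three edges $(t,2)$, $(t+e_2,1)$, $(t,3)$. So it is the same for the four sides and the diagonal of each unit square, and hence for all edges. Thus the first three submatrices are invertible if and only if $x_t=\iota(\tau_t)g$ for all $t$, where $\tau$ satisfies (T1).

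For such an $S$ and $j=1,2$, the matrix $\Phi_{3+j}[S]$ is block diagonal, with one block for each coset of $\langle e_j\rangle$. The determinant of a block is $0$ if $\tau_t\notin\Sigma_j$ for all $t$ in the coset, and is $1$ otherwise. So the good transversals are exactly the standard ones.

Now we apply Proposition~\ref{prop:transversals} and Lemma~\ref{lem:standard}, noting that $\dl(W)=2$. The resulting group has degree $p^{12}m^4p^{2k}$, where $m\le3p\sigma^3$. The switch $H$ depends only on $p$ and $q$. The group is generated by $W$, one copy of $N$, and lifts of generators of $U_0$ and $U_1$, and all of these can be written down in polynomial time.
\end{proof}

\section{Proofs of the main results}\label{sec:proofs}

\subsection{Proof of Theorem~\ref{thmB}}

We may assume that $M$ is deterministic, works on a tape with cells $0,1,2,\dots$, starts at cell $0$, never leaves the tape, and stays in place once it has halted. The \emph{content} of a cell consists of its symbol and, if the head is on the cell, the state of $M$. The next content of a cell is $f(c^-,c,c^+)$, where $c^-,c,c^+$ are the present contents of the cell to the left, the cell itself and the cell to the right, and $f$ is a fixed function. We give the missing neighbour of cell $0$ the blank content.

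A tile is a tuple $(\alpha,\beta,\delta,\rho,c^-,c,c^+)$, where $\alpha,\beta,\delta\in\{0,1\}$, $\rho=(\rho_1,\rho_2)\in\FF_p^2$, and $c^-,c,c^+$ are contents. We impose the following conditions.
\begin{itemize}
\item If $\alpha=1$ or $\beta=1$, then $\delta=\alpha\beta$.
\item If $\alpha=1$, then $\rho_1=0$ and $c^-$ is blank.
\item If $\beta=1$, then $\rho_2=0$, and $c$ is the initial content of cell $0$ if $\alpha=1$ and is blank otherwise.
\end{itemize}
Two tiles, the second written with primes, are in the relation $R_j$ if $\rho'\equiv\rho+e_j\pmod p$ and the corresponding one of the following conditions holds.
\begin{itemize}
\item[$R_1$:] $\beta'=\beta$. If $\alpha'=0$, then $c^+=c'$ and $c'^-=c$. If $\alpha'=1$, then $c^+$ is blank.
\item[$R_2$:] $\alpha'=\alpha$. If $\beta'=0$, then $c'=f(c^-,c,c^+)$. If $\beta'=1$, then $c$ contains no state other than the halting state.
\item[$R_3$:] $\delta'=\delta$.
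\end{itemize}
The condition on $\rho$ makes these relations irreflexive. Let $\Sigma_1$ be the set of tiles with $\alpha=1$, and $\Sigma_2$ the set of tiles with $\beta=1$. This defines a tile system $\TT$.

Consider a tiling of $T_k$. The bit $\alpha$ is constant on columns, and $\beta$ is constant on rows. Let $A\subseteq\ZZ/p^k\ZZ$ be the set of columns with $\alpha=1$, and let $B$ be the set of rows with $\beta=1$. Both sets are nonempty by (T2). Let $a,a'\in A$ and $b\in B$. Then $\delta=1$ at $(a,b)$, hence also at $(a',b+a'-a)$, and so $b+a'-a\in B$. Thus $B$ is invariant under translation by the elements of $A-A$. In the same way, $A$ is invariant under $B-B$. It follows that $A$ and $B$ are cosets of the same subgroup $l\ZZ/p^k\ZZ$, where $l$ divides $p^k$. The conditions on $\rho$ show that $p$ divides $l$.

So the torus is divided into squares of side $l$, whose lower left corners are the points of $A\times B$. These squares determine $\delta$ and $\rho$ everywhere. The head of $M$ cannot reach cell $l$ in fewer than $l$ steps. Hence, by induction, the rows of each square show the contents of the cells $0,\dots,l-1$ at the times $0,\dots,l-1$. The condition on the top row says that $M$ halts in fewer than $l$ steps.

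Conversely, if $p\mid l\mid p^k$ and $M$ halts in fewer than $l$ steps, then this description defines a tiling. It is unique up to translation, and its stabilizer in $T_k$ is $(l\ZZ/p^k\ZZ)^2$, which is trivial only for $l=p^k$. Therefore $r_k(\TT)=1$ if $M$ halts in fewer than $p^k$ steps, and $r_k(\TT)=0$ otherwise. Theorem~\ref{thm:three} provides the required pattern. The last assertion of Theorem~\ref{thmB} follows from the undecidability of the halting problem.\qed

\subsection{Proof of Theorem~\ref{thmC}}

Let the formula have the variables $\xi_0,\dots,\xi_{v-1}$. We may assume that it has at least one clause. Choose $k\ge1$ minimal such that $p^k$ is at least $v$ and at least the number of clauses. After repeating a clause, we may index the clauses by $0,\dots,p^k-1$.

The tiles are the triples $(i,j,b)$ with $0\le i,j<p^k$ and $b\in\{0,1\}$, where $b=0$ if $i\ge v$. For $s=1,2,3$, the tiles $(i,j,b)$ and $(i',j',b')$ are in the relation $R_s$ if $(i',j')=(i,j)+e_s$ in $T_k$, and if moreover $b'=b$ when $s=2$. Let $\Sigma_1$ consist of the tiles $(i,j,b)$ such that $i<v$ and setting $\xi_i=b$ makes the $j$-th clause true. Let $\Sigma_2$ be the set of all tiles.

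Every tiling has exactly one translate in which, for all $(i,j)$, the tile at $(i,j)$ has the form $(i,j,b)$. In particular, all orbits of $T_k$ on the tilings are regular. In this translate $b$ depends only on $i$, so it defines an assignment of the variables, and (T2) says that the assignment satisfies every clause. Thus $r_k(\TT)$ is the number of satisfying assignments, and Theorem~\ref{thm:five} completes the proof.\qed

\subsection{Proof of Corollary~\ref{corD}}

(a) Satisfiability is $\NP$-complete, and counting satisfying assignments is $\SP$-complete \cite{Va}. So the existence problem is $\NP$-hard and the counting problem is $\SP$-hard, by Theorem~\ref{thmC}.

Let $(b_\omega)_{\omega\in\Omega}$ be the standard basis of $V=F^\Omega$. A monomial $p$-group $G$ acts faithfully on the set $\hat\Omega=\{cb_\omega: c\in C,\ \omega\in\Omega\}$, and the centralizer of $v=\sum v_\omega b_\omega$ is the stabilizer of the subset $\{v_\omega b_\omega: v_\omega\ne0\}$. Set stabilizers in permutation $p$-groups can be computed in polynomial time \cite{Lu}. Hence the existence problem lies in $\NP$.

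For uniqueness we use a standard device; compare \cite{BG}. Given a formula, add a new variable $\eta$ to each of its clauses, and add the clause $\neg\eta\vee\xi$ for each old variable $\xi$. The new formula has exactly one more satisfying assignment than the old one. So the group that Theorem~\ref{thmC} associates with it has exactly one regular orbit if and only if the given formula is unsatisfiable.

(b) Suppose that there is an efficient list, and let $G$ be the group just associated with a formula. If the formula is unsatisfiable, then there are a string of polynomial length and a matrix that conjugates the group returned for this string onto $G$. Conversely, such a string and matrix prove that $G$ has exactly one regular orbit. They can be checked in polynomial time: one verifies that the conjugated generators permute $\hat\Omega$, and then compares two permutation groups on $\hat\Omega$. Hence unsatisfiability lies in $\NP$, and $\NP=\coNP$.

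(c) Let $G$ and $V=F^\Omega$ be as in Theorem~\ref{thmC}. The $\{p,q\}$-group $V\rtimes G$ acts faithfully on $\Omega\times F$, with $V$ translating the coordinates, and generators for this action can be found in polynomial time. Its $p$-blocks of defect zero correspond to its irreducible characters of degree divisible by $|G|$. By Clifford theory, these are the characters induced from the $\lambda\in\Irr(V)$ with trivial stabilizer in $G$. So their number is the number of regular orbits of $G$ on $\Irr(V)$. Since $G$ is solvable and acts coprimely, the $G$-sets $\Irr(V)$ and $V$ are isomorphic \cite[Theorem~13.24]{Is}. Now (c) follows from Theorem~\ref{thmC}.\qed

\section{Concluding remarks}\label{sec:concl}

Switches also explain a coincidence noticed by Keller and Riedl. We use the notation of \cite{KR1}, with $p=3$ and $m\in\{3,4\}$. Their computations show that the two largest orbits $O_U$ and $O_D$ of $P_m$ are the unique regular orbit of equally many conjugacy classes of subgroups, and they ask for a reason.

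We have $P_m=H\wr P_{m-2}$, where $H=C\wr Y$ with $Y\cong C\cong C_3$ is the switch of Lemma~\ref{lem:switches}(a), and $\Lambda=\Omega_{m-2}$. By \cite[Theorem~D and its proof]{KR1}, all the subgroups in question contain $N^\Lambda$. A subgroup $K\ge N^\Lambda$ of order $3^{x_m}$ has the largest orbit $O_\Delta$ as a regular orbit if and only if $K/N^\Lambda$ intersects $D_\Delta$ trivially. Interchanging $Y$ and $C$ defines an automorphism of
\[
P_m/N^\Lambda\cong(Y\oplus C)\wr P_{m-2}
\]
that maps $D_\Delta$ to $D_{\Lambda\setminus\Delta}$. Passing from $\Delta$ to its complement interchanges $O_U$ and $O_D$. So this automorphism gives a bijection between the two sets of conjugacy classes.

Our results do not exclude classifications under additional hypotheses, such as the condition of largest possible order studied in \cite{KR1,KR2}. Three questions suggest themselves. First, we have proved Theorem~\ref{thmA} only for odd $p$, and it would be desirable to have the corresponding list for $p=2$. Second, we do not know whether Theorem~\ref{thmC} holds with derived length $3$ in place of $5$. Third, if $p=2$ and $q\ge7$ is a Mersenne prime, then there may be no regular orbit, but there is never exactly one. Our switches are not available in this case, and it may be that the existence of a regular orbit can be decided there by a simple criterion.

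\end{document}
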